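# A short existence proof for magneto-elastic materials under diffusion and heat flow at large strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorem of Roubíček and Tomassetti on the existence of weak solutions for elastic magnets with inertia, viscous Cahn–Hilliard diffusion and heat conduction is proved by one approximation and one limit passage. The chemo-magneto-mechanical equations are discretised only in space, and the heat equation only in time. No regularisation of the heat sources is needed, the discrete temperature is nonnegative, and a single energy identity gives the strong convergence of all dissipative terms. Several of the original hypotheses are dropped, and a missing estimate for unbounded applied fields is supplied.

## 1. Introduction

Metal hydrides and magnetic gels undergo large deformations that interact with magnetisation, diffusion and heat flow. Roubíček and Tomassetti [11] describe such a body by its deformation $\chi$, magnetisation $m$, concentration $\zeta$ and temperature $\theta$. We abbreviate $z=(m,\zeta)$. On a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, their free energy is

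$$\int_\Omega\psi(\nabla\chi,z,\theta)+\frac{\kappa_1}2|\nabla m|^2+\frac{\kappa_2}2|\nabla\zeta|^2\,dx+\mathscr H(\nabla^2\chi),$$

where

$$\mathscr H(\mathbb G)=\frac14\int_\Omega\!\int_\Omega(\mathbb G(x)-\mathbb G(\tilde x))\,\vdots\,\mathscr K(x-\tilde x)\,\vdots\,(\mathbb G(x)-\mathbb G(\tilde x))\,dx\,d\tilde x$$

and $\mathscr K(x)\ge\epsilon|x|^{-d-2\gamma}$ near the origin. Their main result [11, Theorem 2] is the global existence of weak solutions to the evolution problem.

The main difficulty is that the heat source is merely integrable. Its treatment requires nonlinear test functions, which a Galerkin approximation of the heat equation does not admit. The nonconvex stored energy, on the other hand, calls for an exact chain rule, which the Euler scheme does not provide. In [11] the heat source is therefore regularised and the whole system is approximated by a Galerkin method. Two limits are then taken, each with its own thermal estimates and strong-convergence arguments.

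We instead alternate a Galerkin system for $\chi$, $z$ and the chemical potential $\mu$, at frozen temperature, with an elliptic problem for the temperature. The Galerkin rates are polynomials in $x$, so the heat source needs no truncation. The elliptic problem admits nonlinear tests, and one such test gives the thermal energy and gradient estimates together. The following parts of the original proof disappear:

- the regularised problem, its $L^2$-theory and the second limit passage;
- the compactness theorem in locally convex spaces and the discrete estimates of Laplacians;
- the chain rules for primitives of the heat capacity, and the hypotheses they require;
- the separate strong-convergence proofs for $\dot m$ and $(\dot\zeta,\nabla\mu)$, with their auxiliary approximating sequences.

Several ingredients are borrowed. The Galerkin treatment of the mechanics and its temperature-independent energy estimate follow [11]; see also the monograph [8]. The determinant bound is due to Healey and Krömer [7]. The thermal estimate is that of Boccardo and Gallouët [3], with a test function as in [6]. We prove the versions we need.

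The closest schemes are the staggered time discretisations for quasistatic thermoviscoelasticity of Mielke and Roubíček [10] and of Badal, Friedrich and Kružík [2]. Obtaining the temperature by minimisation comes from these papers. Avoiding regularisation by an explicit adiabatic term, absorbed into the dissipation, comes from [2]. Both papers, like the inertial theory [1], rely on mechanical viscosity, which is absent here. The recent variational approach [9] to inviscid elastodynamics is isothermal. What we add is the mixed discretisation, the resulting short proof, and Lemma 2.

| Symbol | Meaning | Symbol | Meaning |
|---|---|---|---|
| $F=\nabla\chi$, $J=\det F$ | deformation gradient, Jacobian | $h$ | applied spatial magnetic field |
| $w$, $r$ | thermal energy, heat source | $f$, $g$ | bulk force, traction |
| $\mathbf M$, $\mathbf K$ | mobility, conductivity | $\mu_{\rm e}$, $\theta_{\rm e}$ | boundary data |
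| $\varrho,\tau_i,\kappa_i>0$ | material constants | $M_\Gamma,K_\Gamma>0$ | transmission coefficients |

*Table 1. Basic notation.*

Section 2 contains two estimates for a fixed deformation. Section 3 recalls the evolution system. In Section 4 we state the theorem, compare its hypotheses with those printed in [11], some of which need correction, and prove it.

We write $\Gamma=\partial\Omega$, $I=[0,T]$, $Q=I\times\Omega$, $\Sigma=I\times\Gamma$ and $V=H^{2+\gamma}(\Omega;\mathbb R^d)$. Target spaces are usually omitted. We put $2^*=6$ for $d=3$ and $2^*=\infty$ for $d=2$, and ${\rm GL}^+$ is the set of matrices with positive determinant. The positive constants $c,C$ never depend on the approximation index.

## 2. Static estimates in the Lagrangian formulation

**Exponents and admissible deformations.** Throughout the paper,

$$\gamma<1,\quad \alpha:=\gamma+1-\frac d2>0,\quad p>\frac d\alpha,\quad p_1>2,\quad p_2\ge2,\quad \frac1q+\frac1{p_1}+\frac1{p_2}<1,\tag{2.1}$$

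with $1<q<\infty$; for $q=\infty$ see Remark 3. In particular $V\subset C^{1,\alpha}(\overline\Omega)$. We call $\chi\in V$ *admissible* if $\min_{\overline\Omega}J>0$, and we then set

$$N(\chi)=1+\|\chi\|_V^2+\int_\Omega|F|^{p_1}+J^{-p}\,dx .$$

Since $\Omega$ is Lipschitz, $|\Omega\cap B(x,r)|\ge cr^d$ for $x\in\overline\Omega$ and $r\le1$.

**Lemma 1 (Determinant and compositions).** *For every $R$ there are $\eta,C>0$ such that every admissible $\chi$ with $N(\chi)\le R$ satisfies*

$$J\ge\eta\ \text{ on }\overline\Omega,\qquad \int_\Omega|u\circ\chi|\,dx\le C\|u\|_{L^1(\mathbb R^d)}\quad\text{for all }u\in L^1(\mathbb R^d).\tag{2.2}$$

*Moreover, let $\chi_n\to\chi$ in $C(\overline Q)$, with all $\chi_n(t)$ and $\chi(t)$ in this class. If $u_n\to u$ in $L^\ell(I\times\mathbb R^d)$ with $1\le\ell<\infty$, then $u_n\circ\chi_n\to u\circ\chi$ in $L^\ell(Q)$.*

*Proof.* The norm of $J$ in $C^\alpha$ is bounded in terms of $R$. If $j=\min J=J(x_0)\le1$, then $J\le Cj$ on $\Omega\cap B(x_0,j^{1/\alpha})$. Hence $R\ge cj^{d/\alpha-p}$, which bounds $j$ from below.

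Consequently $F^{-1}$ is bounded on $\overline\Omega$. Extend $\chi$ with controlled norm to $H^{2+\gamma}(\mathbb R^d)$. On balls of a fixed small radius centred at $x\in\overline\Omega$ we have $|F(x)^{-1}F-{\rm Id}|\le1/2$, so $\chi$ is injective there. A fixed number of these balls covers $\Omega$, and a change of variables gives (2.2).

By (2.2) and density, the last claim reduces to the case $u_n=u\in C_c(I\times\mathbb R^d)$, where the convergence is uniform. ∎

**The applied field.** The next lemma controls the Zeeman energy. For $q>d$ it is just the embedding $W^{1,q}\subset L^\infty$, and a reader content with that case may skip the proof. The hypotheses of [11] also allow $q\le d$, and the energy estimate there then needs such a bound, which is not provided. The unspecified dependence on $R$ in (2.2) does not suffice.

**Lemma 2 (Unbounded fields).** *If $d=3$, assume also $p_2\le6$. Then, for all admissible $\chi$ and all $h\in C_c^1(\mathbb R^d;\mathbb R^d)$,*

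$$\|h\circ\chi\|_{L^q(\Omega)}\le C\,N(\chi)^{1/q}\,\|h\|_{W^{1,q}(\mathbb R^d)} .$$

*Proof.* Let $q\le d$ and $N=N(\chi)$. Denote the singular values of $F$ by $\sigma_1\ge\dots\ge\sigma_d$, and put

$$\sigma=\sigma_{d-1},\qquad \omega=(\sigma_1\cdots\sigma_{d-1})^{-1}\sigma^{1-d}.$$

*Step 1: a trace inequality.* Let $\ell>d$ satisfy $V\subset W^{2,\ell}(\Omega)$. We claim that, for $0\le u\in C_c^1(\mathbb R^d)$,

$$\int_\Omega u\circ\chi\,dx\le C\,\|\omega\|_{L^d(\Omega)}\|F\|_{W^{1,\ell}(\Omega)}^{d-1}\|\nabla u\|_{L^1(\mathbb R^d)}.\tag{2.3}$$

Extend $\chi$ so that $\|F\|_{W^{1,\ell}(\mathbb R^d)}\le C\|F\|_{W^{1,\ell}(\Omega)}$. Around each $x\in\Omega$ take the largest closed ball of radius at most $1$ on which $|F-F(x)|\le\sigma(x)/2$ in the operator norm. By Besicovitch's theorem [5], countably many of these balls $B_i=B(x_i,r_i)$ cover $\Omega$ with overlap bounded in terms of $d$.

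Fix $i$ and choose orthonormal coordinates in the domain and in the target in which $F(x_i)={\rm diag}(\sigma_1,\dots,\sigma_d)$. On each slice $B_i\cap\{x_d={\rm const}\}$, the map $(\chi_1,\dots,\chi_{d-1})$ is injective, with Jacobian at least $2^{1-d}(\sigma_1\cdots\sigma_{d-1})(x_i)$. Also $u(y)\le\int_{\mathbb R}|\partial_du(y_1,\dots,y_{d-1},s)|\,ds$. Changing variables on each slice and integrating in $x_d$ gives

$$\int_{B_i}u\circ\chi\,dx\le C\,r_i\,\omega(x_i)\,\sigma(x_i)^{d-1}\|\nabla u\|_{L^1}.\tag{2.4}$$

Since $\omega$ is comparable to $\omega(x_i)$ on $B_i$, we have $\sum_i r_i^d\omega(x_i)^d\le C\|\omega\|^d_{L^d(\Omega)}$.

Next, Morrey's inequality gives $\sigma(x_i)\le Cr_i^{1-d/\ell}\|F\|_{W^{1,\ell}(B_i)}$. Indeed, if $r_i<1$, then $\sigma(x_i)=2\max_{B_i}|F-F(x_i)|$, while for $r_i=1$ we use $\sigma(x_i)\le|F(x_i)|$. As $\sum_i r_i^d\le C$, Hölder's inequality yields $\sum_i\sigma(x_i)^d\le C\|F\|^d_{W^{1,\ell}(\Omega)}$. Summing (2.4) and using Hölder's inequality again proves (2.3).

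*Step 2: the exponents.* If $d=2$, then $\omega\le1/J$ and $p>2$. Thus $\|\omega\|_{L^2}\|F\|_{W^{1,\ell}}\le CN$, and we take $u=|h|^q$.

Let $d=3$ and $\lambda=1/p_1$. Now $\alpha<1/2$ and $p>3/\alpha>6$. From $J\le\sigma_1\sigma_2^2$ we get $\omega\le|F|^{1/2}J^{-3/2}$. The norm $\|F\|_{L^6}$ is at most $CN^\lambda$ if $p_1\ge6$, and at most $CN^{1/2}\le CN^{3\lambda}$ otherwise. Hence

$$\|\omega\|_{L^3}\le\|F\|_{L^6}^{1/2}\|1/J\|_{L^6}^{3/2}\le CN^{3\lambda/2+\alpha/2}.$$

Since $(1-\alpha/2)(1+\gamma)>3/2$, interpolation and the Sobolev embedding give, for some $\ell>3$,

$$\|F\|_{W^{1,\ell}}^2\le C\|F\|_{L^2}^{\alpha}\|F\|_{H^{1+\gamma}}^{2-\alpha}\le CN^{\lambda/2+1-\alpha/2}.$$

Apply (2.3) to $u=|h|^b$ with $b=q(1+2\lambda)$. With $q'=q/(q-1)$, we obtain

$$\|h\circ\chi\|_{L^b}^b\le CN^{b/q}\,\|h\|_{L^{(b-1)q'}}^{b-1}\|\nabla h\|_{L^q}.$$

As $b\ge q$, it remains to check that $W^{1,q}(\mathbb R^3)\subset L^{(b-1)q'}(\mathbb R^3)$, which amounts to $(1+2\lambda)(3-q)\le2$. By (2.1) and $p_2\le6$ we have $1/q<5/6-\lambda$, and so

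$$(1+2\lambda)(3-q)<\frac{9(1-4\lambda^2)}{5-6\lambda}=2-\frac{(1-6\lambda)^2}{5-6\lambda}\le2.\qquad∎$$

## 3. The evolution system

**Constitutive relations.** As in [11], the free energy density splits as $\psi=\psi_{\rm me}(F,z)+\psi_{\rm th}(z,\theta)$ with $\psi_{\rm th}(z,0)=0$. The thermal energy and the transport tensors are

$$e=\psi_{\rm th}-\theta\,\partial_\theta\psi_{\rm th},\qquad \mathbf M=\frac{({\rm Cof}F)^\top\mathsf M(z,\theta)\,{\rm Cof}F}{\det F},\qquad \mathbf K=\frac{({\rm Cof}F)^\top\mathsf K(z,\theta)\,{\rm Cof}F}{\det F}.$$

To treat $m$ and $\zeta$ together, let $\tau={\rm diag}(\tau_1,\dots,\tau_1,\tau_2)$ and $\kappa={\rm diag}(\kappa_1,\dots,\kappa_1,\kappa_2)$, and put

$$\begin{aligned}
S&=\partial_F\psi_{\rm me}-(h\circ\chi)\otimes m,& f_{\rm mag}&=((\nabla h)\circ\chi)^\top Fm,\\
G&=\partial_z\psi-(F^\top (h\circ\chi),0),& r&=\tau\dot z\cdot\dot z+\mathbf M\nabla\mu\cdot\nabla\mu+\partial_z\psi_{\rm th}\cdot\dot z .
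\end{aligned}\tag{3.1}$$

**The equations.** The system of [11] then reads

$$\begin{aligned}
&\varrho\ddot\chi={\rm div}\big(S-{\rm div}\,\mathscr H'(\nabla^2\chi)\big)+f_{\rm mag}+f,\\
&\tau\dot z-\kappa\Delta z+G=(0,\mu),\qquad \dot\zeta={\rm div}(\mathbf M\nabla\mu),\\
&\dot w-{\rm div}(\mathbf K\nabla\theta)=r,\qquad w=e(z,\theta).
\end{aligned}\tag{3.2}$$

The momentum equation carries its natural boundary conditions with traction $g$. With $\nu$ the outer normal, the other boundary conditions are

$$\nabla z\,\nu=0,\qquad \mathbf M\nabla\mu\cdot\nu=M_\Gamma(\mu_{\rm e}-\mu),\qquad \mathbf K\nabla\theta\cdot\nu=K_\Gamma(\theta_{\rm e}-\theta).$$

The initial values of $(\chi,\dot\chi,z,\theta)$ are $(\chi_0,v_0,z_0,\theta_0)$. The hyperstress enters the weak formulation through the symmetric bilinear form $a$ determined by $a(\chi,\chi)=2\mathscr H(\nabla^2\chi)$.

## 4. Analysis of the system (3.2): existence of weak solutions

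**Definition 1 (Weak solution).** Let $\chi\in L^\infty(I;V)$, $z,\mu\in L^2(I;H^1(\Omega))$ and $\theta\in L^1(I;W^{1,1}(\Omega))$. Suppose that $\dot z\in L^2(Q)$, $z(0)=z_0$ and $w=e(z,\theta)\in L^1(Q)$. We call $(\chi,z,\mu,\theta)$ a weak solution if

$$\int_Q\varrho\chi\cdot\ddot v+S:\nabla v-(f_{\rm mag}+f)\cdot v+\int_Ia(\chi,v)=\int_\Sigma g\cdot v+\int_\Omega\varrho\big(v_0\cdot v(0)-\chi_0\cdot\dot v(0)\big),\tag{4.1a}$$

$$\int_Q\big(\tau\dot z+G-(0,\mu)\big)\cdot v+\kappa\nabla z:\nabla v=0,\tag{4.1b}$$

$$\int_Q\dot\zeta v+\mathbf M\nabla\mu\cdot\nabla v+\int_\Sigma M_\Gamma(\mu-\mu_{\rm e})v=0,\tag{4.1c}$$

$$\int_Q\mathbf K\nabla\theta\cdot\nabla v-w\dot v-rv+\int_\Sigma K_\Gamma(\theta-\theta_{\rm e})v=\int_\Omega e(z_0,\theta_0)v(0)\tag{4.1d}$$

for all smooth $v$ on $\overline Q$ with $v(T)=0$, and with $\dot v(T)=0$ in (4.1a).

Integrating (4.1b,c) by parts in time gives the formulation of [11, Definition 1], where the factors $\tau_1,\tau_2$ are missing from the initial terms.

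Besides (2.1), we assume the following, for some $\epsilon>0$.

**(A1)** The form $a$ is continuous on $V$, and $a(\chi,\chi)\ge\epsilon\|\chi\|_V^2-C\|\chi\|_{L^2}^2$.

**(A2)** $\psi_{\rm me}\in C^1({\rm GL}^+\times\mathbb R^{d+1})$ and $\psi_{\rm me}\ge\epsilon\big(|F|^{p_1}+(\det F)^{-p}+|m|^{p_2}\big)-C(1+|z|^2)$.

**(A3)** For some $s\in[2,2^*)$ and every compact $\mathcal C\subset{\rm GL}^+$, we have $|\partial_F\psi_{\rm me}|+|\partial_z\psi_{\rm me}|^2\le C_{\mathcal C}(1+|z|^s)$ when $F\in\mathcal C$.

**(A4)** $\psi_{\rm th}$ is continuous for $\theta\ge0$. For $\theta>0$ it is $C^2$, with
$$|\partial_z\psi_{\rm th}|\le C,\qquad|\partial^2_{z\theta}\psi_{\rm th}|\le\frac C{1+\theta},\qquad\epsilon\le c_{\rm v}:=-\theta\,\partial^2_{\theta\theta}\psi_{\rm th}\le C.$$

**(A5)** $\mathsf M$ and $\mathsf K$ are symmetric, continuous, bounded and uniformly positive definite.

**(A6)** $f\in L^1(I;L^2(\Omega))$, $g\in W^{1,1}(I;L^1(\Gamma))$, $h\in W^{1,1}(I;W^{1,q}(\mathbb R^d))$, $\mu_{\rm e}\in L^2(\Sigma)$ and $0\le\theta_{\rm e}\in L^1(\Sigma)$.

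**(A7)** $\chi_0$ is admissible, $v_0\in L^2(\Omega)$, $z_0\in H^1(\Omega)$ and $0\le\theta_0\in L^1(\Omega)$.

**Theorem 1 (Existence of weak solutions).** *Under (2.1) and (A1)–(A7) there is a weak solution such that*

$$\chi\in L^\infty(I;V)\cap W^{1,\infty}(I;L^2(\Omega)),\qquad\min_{\overline Q}\det\nabla\chi>0,$$

$$m,\zeta\in L^\infty(I;H^1(\Omega))\cap H^1(I;L^2(\Omega)),\qquad\Delta m,\Delta\zeta\in L^2(Q),\qquad\theta\ge0 .$$

**Remark 1 (Comparison with [11, Theorem 2]).** The conclusions are the same. The hypotheses printed in [11] cannot all hold at once:

- bounded $\partial_m\psi$ contradicts coercivity with $p_2>2$;
- $c_{\rm v}\ge\epsilon$ contradicts $C^2$-regularity at $\theta=0$;
- the upper bound on $\psi$ among the static hypotheses contradicts its blow-up as $\det F\to0$.

We have therefore relaxed the first two conditions, in (A3) and (A4), and dropped the static hypotheses. We have also dropped the convex splitting in $\det F$ and all conditions on derivatives of $c_{\rm v}$. Our list is consistent. For example, one may take $\mathscr K=|x|^{-d-2\gamma}{\rm Id}$ and
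$$\psi_{\rm me}=|F|^4+(\det F)^{-p}+|Fm|^2+|z|^3,\qquad\psi_{\rm th}=-\theta\ln\theta+\frac{\theta}{(1+\theta)(1+|z|^2)}.$$

Each of our hypotheses repeats or weakens a printed one, except for three points on which the proof in [11] also relies.

1. There $\mathscr H$ is treated as a continuous form on $H^\gamma$ with a nonnegative kernel. The lower bound on $\mathscr K$ and Ehrling's inequality then give (A1).
2. A growth bound on $\partial_F\psi_{\rm me}$, which makes $S$ integrable, is not listed there. It is invoked as "controlled growth" in the proof of [11, Proposition 1], and (A3) makes it explicit.
3. The printed condition $f\in L^1(Q)$ must be read as $f\in L^1(I;L^2(\Omega))$. Otherwise the conclusion is false, as the next remark shows.

**Remark 2 (Qualification of $f$).** Take $g=0$ and $h=0$. For a solution with the regularity in Theorem 1, (4.1a) implies
$$\Big|\int_A\!\int_\Omega f\cdot\phi\,dx\,dt\Big|\le C\big(\|\phi\|_{L^2}+|A|\,\|\phi\|_V\big)$$
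for all intervals $A\subset I$ and all smooth $\phi(x)$. Choose $\phi_j$ with $\|\phi_j\|_{L^2}=1$ and $\|\phi_j\|_{L^1}\le2^{-j}$, and disjoint intervals $A_j$ with $|A_j|\|\phi_j\|_V\le1$. Then $f=\sum_jj|A_j|^{-1}1_{A_j}\phi_j$ belongs to $L^1(Q)$, but the inequality would give $j\le2C$ for all $j$.

**Consequences of the assumptions.** Comparing (A2) with (A3) at $F={\rm Id}$ gives $p_2\le1+s/2\le s<2^*$, so Lemma 2 applies.

By (A4) and $\psi_{\rm th}(z,0)=0$, the function $\psi_{\rm th}(\cdot,\theta)$ is $C\theta$-Lipschitz. Furthermore, $\partial_ze$ is bounded, $\partial_\theta e=c_{\rm v}$, and $\theta\partial_\theta\psi_{\rm th}=O(\theta|\ln\theta|)$ as $\theta\to0$. Thus, on $\mathbb R^{d+1}\times[0,\infty)$, the map $\partial_z\psi_{\rm th}$ is continuous, $e$ is Lipschitz, and

$$|\partial_z\psi_{\rm th}|\le C\min(1,\theta),\qquad\epsilon\theta\le e(z,\theta)\le C\theta.\tag{4.2}$$

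**The scheme.** For $n\in\mathbb N$ put $\delta=T/n$, $t_k=k\delta$ and $I_k=(t_{k-1},t_k]$. Let $P_n$ denote the scalar or vector polynomials in $x$ of degree at most $n$. Their union is dense in $V$ and in $H^1(\Omega)$. Choose smooth compactly supported fields $h_n\to h$ in $W^{1,1}(I;W^{1,q}(\mathbb R^d))$, and set
$$\theta_{{\rm e},n}=\min(\theta_{\rm e},n),\qquad\theta^0=\min(\theta_0,n),\qquad w^0=e(z_0,\theta^0).$$
We start from $\chi_n(0)=\chi_0$ and $z_n(0)=z_0$, with $\dot\chi_n(0)$ the $L^2$-projection of $v_0$ onto $P_n$. For $k=1,\dots,n$ we perform two substeps. On $I_k$, a subscript $n$ on $S,f_{\rm mag},G,r,\mathbf M,\mathbf K$ means evaluation at $(\chi_n,z_n,\mu_n)$, with the field $h_n$ and the *old* temperature $\theta^{k-1}$.

In the *mechanical substep*, we continue $\chi_n(t)\in\chi_0+P_n$ and $z_n(t)\in z_0+P_n$ over $I_k$, with $\mu_n(t)\in P_n$, so that for a.e. $t$ and all $v\in P_n$

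$$\int_\Omega\varrho\ddot\chi_n\cdot v+S_n:\nabla v-(f_{{\rm mag},n}+f)\cdot v\,dx+a(\chi_n,v)=\int_\Gamma g\cdot v\,dS,\tag{4.3a}$$

$$\int_\Omega\big(\tau\dot z_n+G_n-(0,\mu_n)\big)\cdot v+\kappa\nabla z_n:\nabla v\,dx=0,\tag{4.3b}$$

$$\int_\Omega\dot\zeta_nv+\mathbf M_n\nabla\mu_n\cdot\nabla v\,dx+\int_\Gamma M_\Gamma(\mu_n-\mu_{\rm e})v\,dS=0.\tag{4.3c}$$

In the *thermal substep*, we find $0\le\theta^k\in H^1(\Omega)$ such that, with $w^k=e(z_n(t_k),\theta^k)$ and for all $v\in H^1(\Omega)$,

$$\int_\Omega(w^k-w^{k-1})v\,dx+\int_{I_k}\!\Big(\int_\Omega\mathbf K_n\nabla\theta^k\cdot\nabla v-r_nv\,dx+\int_\Gamma K_\Gamma(\theta^k-\theta_{{\rm e},n})v\,dS\Big)dt=0.\tag{4.4}$$

Finally, we put $\theta_n=\theta^k$ and $w_n=w^k$ on $I_k$.

**Lemma 3 (Approximate solutions).** *For all sufficiently large $n$ the scheme has a solution on $I$, with $\chi_n(t)$ admissible for every $t$. With $\ell=11/10$, it satisfies*

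$$\sup_{t\in I}\big(N(\chi_n)+\|\dot\chi_n\|_{L^2}+\|z_n\|_{H^1}\big)+\|\dot z_n\|_{L^2(Q)}+\|\mu_n\|_{L^2(I;H^1)}+\|r_n\|_{L^1(Q)}\le C,\tag{4.5}$$

$$\|w_n\|_{L^\ell(I;W^{1,\ell})}+\|\theta_n\|_{L^\ell(I;W^{1,\ell})}+\sum_{k=1}^n\|w^k-w^{k-1}\|_{H^3(\Omega)^*}\le C.\tag{4.6}$$

*Proof.* Steps 1–3 construct the solution by induction on $k$.

*Step 1: local solvability of (4.3).* For given $t$, admissible $\chi_n$ and $z_n$, the equations (4.3b,c) form a square linear system for $(\dot z_n,\mu_n)$. On testing by $\dot z_n$ and $\mu_n$, the terms $\pm\mu_n\dot\zeta_n$ cancel. The quadratic form of this system is therefore

$$D_n=\int_\Omega\tau\dot z_n\cdot\dot z_n+\mathbf M_n\nabla\mu_n\cdot\nabla\mu_n\,dx+\int_\Gamma M_\Gamma\mu_n^2\,dS,$$

which is positive definite. Hence (4.3) is an ordinary differential system for $(\chi_n,\dot\chi_n,z_n)$ on the open set where $\chi_n$ is admissible. Its right-hand side is continuous in the state, by dominated convergence. On compact sets of states it is bounded by an integrable function of $t$. Carathéodory's theorem gives a solution, which extends to $t_k$ provided it stays in a compact subset of that open set.

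*Step 2: the estimate (4.5).* We omit the subscript $n$ on the unknowns. Put
$$E=N(\chi)+\|\dot\chi\|_{L^2}^2+\|z\|_{H^1}^2+\|m\|_{L^{p_2}}^{p_2},\qquad Z(\tilde h)=\int_\Omega(\tilde h\circ\chi)\cdot Fm\,dx .$$
Lemma 2 and Hölder's inequality give
$$|Z(\tilde h)|\le C\|\tilde h\|_{W^{1,q}}E^{1/q+1/p_1+1/p_2},$$
where the exponent is less than $1$. Also $|\int_\Gamma g\cdot\chi|\le C\|g\|_{L^1(\Gamma)}E^{1/2}$. By (A1), (A2) and Young's inequality, there is a constant $\Lambda$ such that

$$\mathcal E=\int_\Omega\frac\varrho2|\dot\chi|^2+\psi_{\rm me}+\frac12\kappa\nabla z:\nabla z+\Lambda(1+|\chi|^2+|z|^2)\,dx+\frac12a(\chi,\chi)-Z(h_n)-\int_\Gamma g\cdot\chi\,dS$$

satisfies $\mathcal E\ge cE$. By (A3) and (A7), $\mathcal E(0)\le C$.

Test (4.3) by $\dot\chi$, $\dot z$ and $\mu$. The three terms containing the applied field add up to $Z(\dot h_n)-\frac d{dt}Z(h_n)$. Therefore

$$\begin{aligned}
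\dot{\mathcal E}+D_n&=\int_\Omega(f+2\Lambda\chi)\cdot\dot\chi+(2\Lambda z-\partial_z\psi_{\rm th})\cdot\dot z\,dx-Z(\dot h_n)+\int_\Gamma M_\Gamma\mu_{\rm e}\mu-\dot g\cdot\chi\,dS\\
&\le\tfrac12D_n+C\big(1+\|f\|_{L^2}+\|\dot h_n\|_{W^{1,q}}+\|\mu_{\rm e}\|_{L^2(\Gamma)}^2+\|\dot g\|_{L^1(\Gamma)}\big)\mathcal E .
\end{aligned}$$

The constants do not depend on the temperature, since $\partial_z\psi_{\rm th}$ is bounded. Moreover, $\mathcal E$ is continuous across the nodes. Gronwall's lemma thus gives $E(t)+\int_0^tD_n\le C$ as long as the solution exists.

By Lemma 1, $\nabla\chi_n$ takes values in a compact subset of ${\rm GL}^+$ independent of $n$. Hence the solution reaches $t_k$, and $\mathbf M_n$, $\mathbf K_n$ are uniformly bounded and uniformly positive definite. This gives (4.5).

*Step 3: solvability of (4.4).* Put $b^k=w^{k-1}+\int_{I_k}r_n\,dt$. Since $\dot z_n$ and $\mu_n$ take values in $P_n$, we have $r_n\in L^1(I_k;L^\infty(\Omega))$, and so $b^k\in L^2(\Omega)$. Completing the square and using (4.2), we find
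$$r_n\ge-C|\partial_z\psi_{\rm th}(z_n,\theta^{k-1})|^2\ge-C\theta^{k-1}\ge-Cw^{k-1}.$$
Thus $b^k\ge(1-C\delta)w^{k-1}\ge0$ for large $n$.

Extend $e$ by $e(z,\theta)=\theta$ for $\theta<0$. Then (4.4) is the Euler–Lagrange equation of
$$\theta\mapsto\int_\Omega\Big(\int_0^\theta e(z_n(t_k),\vartheta)\,d\vartheta-b^k\theta\Big)dx+\frac12\int_{I_k}\!\Big(\int_\Omega\mathbf K_n\nabla\theta\cdot\nabla\theta\,dx+\int_\Gamma K_\Gamma(\theta-\theta_{{\rm e},n})^2dS\Big)dt.$$
This functional is convex, continuous and coercive on $H^1(\Omega)$, so it has a minimiser $\theta^k$. Since $b^k\ge0$ and $\theta_{{\rm e},n}\ge0$, testing (4.4) by $\min(\theta^k,0)$ shows that $\theta^k\ge0$.

*Step 4: the estimate (4.6).* As $e$ is Lipschitz, $w^k\in H^1(\Omega)$. On $\{\theta^k>0\}$ we have $\nabla w^k=c_{\rm v}\nabla\theta^k+\partial_ze\,\nabla z_n(t_k)$. On $\{\theta^k=0\}$ both $\nabla w^k$ and $\nabla\theta^k$ vanish a.e. Consequently

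$$|\nabla\theta^k|\le C\big(|\nabla w^k|+|\nabla z_n(t_k)|\big),\qquad\mathbf K_n\nabla\theta^k\cdot\nabla w^k\ge c|\nabla w^k|^2-C|\nabla z_n(t_k)|^2.\tag{4.7}$$

Test (4.4) by $\beta(w^k)$, where $\beta(w)=2-(1+w)^{-1/5}\in[1,2]$. The primitive $B(w)=\int_0^w\beta$ is convex, so $(w^k-w^{k-1})\beta(w^k)\ge B(w^k)-B(w^{k-1})$. Also $w\le B(w)\le2w$. Summing over $k$ and using (4.5) and (4.7), we obtain

$$\sup_{t}\int_\Omega w_n\,dx+\int_Q\frac{|\nabla w_n|^2}{(1+w_n)^{6/5}}\le C\big(1+\|\theta_0\|_{L^1}+\|r_n\|_{L^1(Q)}+\|\theta_{\rm e}\|_{L^1(\Sigma)}\big)\le C.$$

Thus $y=(1+w_n)^{2/5}$ is bounded in $L^\infty(I;L^{5/2})\cap L^2(I;H^1)$. Since $H^1\subset L^6$ and
$$\int_\Omega y^{11/3}\,dx\le\|y\|_{L^6}^2\|y\|_{L^{5/2}}^{5/3},$$
it is bounded in $L^{11/3}(Q)$. By Hölder's inequality, with $\frac9{22}+\frac12=\frac{10}{11}$, both $1+w_n=y^{3/2}y$ and $\nabla w_n=\frac52y^{3/2}\nabla y$ are bounded in $L^{11/10}(Q)$. The bound on $\theta_n$ follows from (4.2) and (4.7). The last term in (4.6) is then bounded directly from (4.4), because $H^3(\Omega)\subset C^1(\overline\Omega)$. ∎

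We use two standard forms of the Aubin–Lions theorem [12, Corollary 4 and Theorem 5]. Let $X\subset X_0\subset Y$ be Banach spaces, the first embedding being compact. A set bounded in $L^\infty(I;X)\cap H^1(I;Y)$ is relatively compact in $C(I;X_0)$. A set bounded in $L^1(I;X)\cap BV(I;Y)$ is relatively compact in $L^1(I;X_0)$.

**Proposition 1 (Convergence of the scheme).** *A subsequence of $(\chi_n,z_n,\mu_n,\theta_n)$ converges to a weak solution with all the properties stated in Theorem 1.*

*Proof.* *Step 1: compactness.* By Lemma 3, a subsequence converges weakly or weakly\* in the spaces given by the bounds on $\chi_n,z_n,\mu_n,\theta_n$. In addition,
$$\chi_n\to\chi\ \text{ in }C(I;C^1(\overline\Omega)),\qquad z_n\to z\ \text{ in }C(I;L^s(\Omega)),\qquad w_n\to w\ \text{ in }L^1(Q).$$
In particular $z(0)=z_0$, $\det\nabla\chi\ge\eta>0$, $N(\chi(t))\le C$ and $w\ge0$.

Define $\theta\ge0$ by $e(z,\theta)=w$. On $I_k$ we have $\epsilon|\theta_n-\theta|\le|w_n-w|+C|z_n(t_k)-z|$, so $\theta_n\to\theta$ in $L^1(Q)$. The old temperature equals $\theta^0$ on $I_1$ and $\theta_n(\cdot-\delta)$ afterwards. It also converges to $\theta$ in $L^1(Q)$, by continuity of translations. We may assume that these convergences hold a.e.

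*Step 2: limit passage in (4.3).* The coefficients $\mathbf M_n$, $\mathbf K_n$ and $\partial_z\psi_{\rm th}$ converge boundedly a.e. By (A3) and Vitali's theorem, $\partial_F\psi_{\rm me}$ converges in $L^1(Q)$ and $\partial_z\psi_{\rm me}$ converges in $L^2(Q)$.

We have $h_n\to h$ in $C(I;W^{1,q})$. Since $q>1$, and $q>6/5$ if $d=3$, the space $W^{1,q}(\mathbb R^d)$ embeds into $L^{\max(q,2)}(\mathbb R^d)$. Lemma 1 gives $h_n\circ\chi_n\to h\circ\chi$ in $L^2(Q)$ and $(\nabla h_n)\circ\chi_n\to(\nabla h)\circ\chi$ in $L^q(Q)$. As $m_n\to m$ in $L^{p_2}(Q)$, we conclude that
$$S_n\to S,\quad f_{{\rm mag},n}\to f_{\rm mag}\quad\text{in }L^1(Q),\qquad G_n\to G\quad\text{in }L^2(Q).$$

Weak convergence suffices in all the other terms. We obtain (4.1a–c), first for test functions polynomial in $x$ and then by density. The identities (4.1b,c) extend to all $v\in L^2(I;H^1)$. In particular, $\kappa\Delta z=\tau\dot z+G-(0,\mu)\in L^2(Q)$.

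*Step 3: convergence of the dissipation.* Let $\Phi(z)=\frac12\int_\Omega\kappa\nabla z:\nabla z\,dx$, extended by $+\infty$ to $L^2(\Omega)$. We use the chain rule [4, Lemme 3.3] for a proper convex lower semicontinuous functional on a Hilbert space $H$: if $z\in H^1(I;H)$, $\xi\in L^2(I;H)$ and $\xi(t)\in\partial\Phi(z(t))$ a.e., then $\Phi(z)$ is absolutely continuous with derivative $(\xi,\dot z)$.

By (4.1b), this applies with $\xi=(0,\mu)-\tau\dot z-G$. Combining it with (4.1c) tested by $\mu$ gives

$$\int_ID\,dt+\Phi(z(T))=\Phi(z_0)-\int_QG\cdot\dot z+\int_\Sigma M_\Gamma\mu_{\rm e}\mu,\tag{4.8}$$

where $D$ is defined like $D_n$. The same identity holds for each $n$, by testing (4.3b,c) by $\dot z_n$ and $\mu_n$. The right-hand sides converge by Step 2. Since $z_n(T)\rightharpoonup z(T)$ in $H^1(\Omega)$, we have $\liminf\Phi(z_n(T))\ge\Phi(z(T))$. Hence
$$\limsup_{n\to\infty}\int_ID_n\,dt\le\int_ID\,dt.$$

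Now $\int_ID_n\,dt$ is the squared norm of
$$\big(\tau^{1/2}\dot z_n,\ \mathbf M_n^{1/2}\nabla\mu_n,\ M_\Gamma^{1/2}\mu_n|_\Sigma\big)\in L^2(Q)\times L^2(Q)\times L^2(\Sigma).$$
This triple converges weakly to the corresponding triple of the limit. By the last inequality it converges strongly. In view of (3.1), $r_n\to r$ in $L^1(Q)$.

*Step 4: limit passage in (4.4).* Let $v$ be smooth with $v(T)=0$, and put $v_n=v(t_{k-1})$ on $I_k$. Testing (4.4) by $v(t_{k-1})$ and summing by parts gives

$$\int_Q\mathbf K_n\nabla\theta_n\cdot\nabla v_n-w_n\dot v-r_nv_n+\int_\Sigma K_\Gamma(\theta_n-\theta_{{\rm e},n})v_n=\int_\Omega w^0v(0).$$

Here $v_n\to v$ and $\nabla v_n\to\nabla v$ uniformly. The gradients and traces of $\theta_n$ converge weakly in $L^{11/10}$, and $\mathbf K_n\to\mathbf K$ in $L^{11}(Q)$. Finally, $w_n$, $r_n$, $\theta_{{\rm e},n}$ and $w^0$ converge in $L^1$ to $w$, $r$, $\theta_{\rm e}$ and $e(z_0,\theta_0)$. The limit is (4.1d). This proves the proposition, and with it Theorem 1. ∎

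**Remark 3 (The case $q=\infty$).** For $q>d$, the estimate (4.5) depends on the applied field only through its norm in $W^{1,1}(I;L^\infty)$. Given $h\in W^{1,1}(I;W^{1,\infty})$, multiply it by a smooth cut-off with values in $[0,1]$ that equals $1$ on a large ball, and apply Theorem 1 with a large finite $q$. The bound on $\chi$ does not depend on the ball. If the ball is large enough, the body stays inside it and we obtain a solution for $h$ itself. Spatially constant fields are thus covered too.
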